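\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D^2}
\newcommand{\cB}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\cN}{\mathscr N}
\newcommand{\hB}{\widehat{\mathscr B}}
\newcommand{\hN}{\widehat{\mathscr N}}
\newcommand{\rel}{\mathrel{\mathrm{rel}}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\style}[1]{\textsc{#1}}

\begin{document}

\title{Braid Floer homology without isolating neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

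\begin{abstract}
Van den Berg, Ghrist, Vandervorst and W\'ojcik attached a Floer homology to
each proper relative braid class in the disc and proved that it depends only
on the class. We give a shorter proof. Stokes' theorem and a winding number
show that their chain complex does not change when the equation is extended
to the plane and all constraints on connecting orbits are dropped. In the
plane the usual continuation argument applies, and a change of skeleton is a
change of variables. The shift and forcing theorems follow in a few lines.
\end{abstract}

\subjclass{37B30, 57R58, 53D40}
\maketitle

\section{Motivation}

A periodic orbit of a disc map carries more information than its period.
Its suspension is a braid, and this braid can force other orbits to exist.
Morse theory on spaces of braids, developed for twist maps in \cite{GVV},
detects such forcing by a homology group. For general area-preserving maps
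the group is the braid Floer homology of van den Berg, Ghrist, Vandervorst
and W\'ojcik \cite{BGVW}. Their main theorem says that it is a topological
invariant.

The proof in \cite{BGVW} treats a braid class as an isolating neighborhood.
A calculus of local winding numbers and a boundary estimate show that the set
of all bounded solutions in the class is compact and isolated. This set is
followed through the perturbations needed for transversality, and the
skeleton is moved in small steps that preserve isolation. The grading rests
on a permuted Conley--Zehnder index, for which a Fredholm theory is
developed.

This paper replaces that apparatus by three observations.
\begin{enumerate}
\item \emph{The boundary can be removed.} The area form has a primitive on
the punctured plane that vanishes along the unit circle. So however the
equation is extended to the plane, a connecting orbit has no energy outside
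the disc.
\item \emph{Nothing needs to be isolated.} A connecting orbit with both ends
in a braid class stays in it. Uniqueness for ordinary differential equations
then shows that such orbits break only inside the class.
\item \emph{The skeleton can be moved in one step.} In the plane, isotopic
skeleta differ by a loop of area-preserving maps, and this loop identifies
the chain complexes.
\end{enumerate}
The grading uses only the ordinary Conley--Zehnder index, and a sign argument
special to dimension two shortens the proof of transversality. We use no
lemma of \cite{BGVW}. What we quote is general Floer theory, on which
\cite{BGVW} also relies; it is listed in Section~\ref{sec:CR}.

Each tool has a history. Lemma~\ref{lem:collision} is a global form of the
Monotonicity Lemma of \cite{BGVW}, and its $s$-independent case is noted in
\cite[\S7.1]{BGVW}. Positivity of intersections is used in a similar way in
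\cite{Momin,CG,AM,Grunder}. The uniqueness argument in Lemma~\ref{lem:PS}
appears, for periodic orbits with one strand, in \cite[\S2]{MV}.
Lemma~\ref{lem:escape} is a variant of the no-escape lemma of Abouzaid and
Seidel \cite[Lemma~7.2]{AS}; here it needs no condition on the almost complex
structure or on the slope of the Hamiltonian. The action of Hamiltonian loops
on Floer complexes is due to Seidel \cite{Seidel}, and \cite{BGVW} uses it for
rigid rotations. The transversality proof follows the plan of \cite{SZ,FHS}.
The contribution of this paper is the passage to the plane and the shorter
proof that it allows.

\section{Statement of results}

\subsection{Background and notation}

Let $\D$ be the closed unit disc in $\R^2=\CC$, with $\omega=dp\wedge dq$.
An $n$-\style{braid} is a continuous map
$x=(x^1,\dots,x^n):\R\to(\R^2)^n$ whose \style{strands} $x^i$ are distinct at
every time and satisfy $x^i(t+1)=x^{\sigma(i)}(t)$ for some permutation
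$\sigma$. Braids are taken up to relabeling and carry the uniform topology.
A cycle of $\sigma$ of length $k$ is a \style{component}; we represent it by
one of its strands, a loop $\R/k\Z\to\R^2$.

A \style{relative braid} $x\rel y$ consists of an $n$-braid $x$ and an
$m$-braid $y$ that together form a braid. Fix a \style{relative braid class}
$\cB$, that is, a path component of the space of relative braids in $\D$.
A \style{skeleton} is a braid isotopic to the $y$-part of a member of $\cB$.
The \style{fiber} over a skeleton $y$ in $\D$ is
$\cN_y=\{x: x\rel y\in\cB\}$.

\begin{definition}\label{def:proper}
The class $\cB$ is \style{proper} if free strands cannot collapse: no uniform
limit of braids in a fiber $\cN_y$ has a strand that
\begin{enumerate}
\item[(i)] lies on $\partial\D$ for all $t$, or
\item[(ii)] coincides for all $t$ with another of its strands or with a
strand of $y$.
\end{enumerate}
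\end{definition}

This is the hypothesis of \cite[\S2.2]{BGVW}.\footnote{Section numbers refer
to the arXiv version. The restatement in \cite[\S5.3]{BGVW} does not mention
limits in (i), but the proof that follows it applies (i) to limits. See also
\cite[\S1]{MV}.} Throughout the paper $\cB$ is proper.

Let $H(t,z)$ be a smooth Hamiltonian and $J(t,z)$ a smooth
$\omega$-compatible almost complex structure, both $1$-periodic in $t$. Put
$\iota_{X_H}\omega=-dH$ and $g=\omega(\cdot,J\cdot)$. The Cauchy--Riemann
equation is
\begin{equation}\label{eq:CR}
u_s-J(t,u)\bigl(u_t-X_H(t,u)\bigr)=0 .
\end{equation}
A braid $x$ is \style{stationary} if its strands solve $\dot z=X_H(t,z)$. It
is \style{nondegenerate} if each component is nondegenerate as a
$k$-periodic orbit. Its index $\mu(x)$ is then the sum of the Conley--Zehnder
indices of its components, normalized so that a small positive rotation has
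index $1$. This is the grading of \cite{BGVW}; see
Appendix~\ref{app:index}.

A \style{connecting orbit} between stationary braids $x_\pm$ is a tuple
$u=(u^1,\dots,u^n)$ of solutions of \eqref{eq:CR} on $\R^2$, up to relabeling,
with $u^i(s,t+1)=u^{\sigma(i)}(s,t)$, whose \style{slices} $u(s,\cdot)$ tend
uniformly to $x_\pm$ as $s\to\pm\infty$. The slices are not required to be
braids. Each cycle of $\sigma$ gives a component $\R\times\R/k\Z\to\R^2$
of $u$.

Let $\cH$ be the space of Hamiltonians on $\R/\Z\times\D$ that vanish on
$\partial\D$. A \style{disc triple} $(y,J,H)$ consists of $J$ on $\D$, a
Hamiltonian $H\in\cH$, and a stationary skeleton $y$ in $\D$, which may have
strands on $\partial\D$. Its \style{generators} are the stationary braids in
$\cN_y$. Its \style{trajectories} are the connecting orbits between
generators that have all their slices in $\cN_y$.

The triple is \style{regular} if all generators are nondegenerate and the
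linearization $D_u$ of \eqref{eq:CR} is onto at every trajectory. In that
case $C_*(y,J,H)$ is the graded $\Z_2$-vector space spanned by the
generators, and $\partial$ counts, modulo translation in $s$, the
trajectories that lower $\mu$ by one.

\subsection{Result 1: The planar model}

Let $\hB$ be the path component of the space of relative braids in $\R^2$
that contains $\cB$, and put $\hN_y=\{x: x\rel y\in\hB\}$. Any path of
relative braids can be scaled into $\D$. Therefore
\begin{equation}\label{eq:scale}
\text{a member of $\hB$ that lies in $\D$ belongs to $\cB$.}
\end{equation}

A \style{planar triple} $(y,J,H)$ consists of a pair $(J,H)$ on $\R^2$, equal
to $(i,0)$ outside a compact set, and a stationary skeleton $y$. Its
generators are the stationary braids in $\hN_y$. Its trajectories are
\emph{all} connecting orbits in $\R^2$ between generators. Regularity and
$(C_*,\partial)$ are defined as before, except that we also require finitely
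many generators.

The compatible complex structures on $\R^2$ form a half-plane, which is
convex. So every disc triple extends to a planar triple.

\begin{proposition}\label{prop:plane}
A disc triple and any planar extension of it have the same generators and the
same trajectories. The generators lie in the open disc, and they are finite
in number if they are nondegenerate.
\end{proposition}

\subsection{Result 2: Invariance}

The following is the Braid Floer Homology Theorem of \cite{BGVW}.

\begin{theorem}\label{thm:main}
Let $\cB$ be a proper relative braid class.
\begin{enumerate}
\item[(a)] Every smooth skeleton in the open disc is stationary for some
$H\in\cH$. For every disc triple $(y,J,H)$ there are regular disc triples
$(y,J,H')$ with $H'$ arbitrarily $C^\infty$-close to $H$.
\item[(b)] For a regular disc triple, $(C_*,\partial)$ is a well-defined
finite-dimensional chain complex.
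\item[(c)] Up to graded isomorphism, its homology $\HF_*(y,J,H)$ is
independent of $y$, $J$ and $H$.
\end{enumerate}
\end{theorem}

The common value is the braid Floer homology $\HB_*(\cB)$. For a skeleton
that is only continuous, \cite{BGVW} defines the group by smooth
approximation, so that case is included.

\subsection{Result 3: Twists and forcing}

Multiplying all strands by $e^{2\pi it}$ turns $\cB$ into the proper class
$\cB\cdot\Delta^2$, which has one more full twist. The next two theorems of
\cite{BGVW} come out of the same lemmas.

\begin{corollary}\label{cor:shift}
$\HB_*(\cB\cdot\Delta^2)\cong\HB_{*-2n}(\cB)$.
\end{corollary}

\begin{corollary}\label{cor:force}
Suppose $\HB_*(\cB)\ne0$. Let $f$ be a symplectomorphism of $\D$ with an
invariant $m$-point set $A$ whose braid is, up to full twists, a skeleton for
$\cB$. Then $f$ has an invariant $n$-point set $A'$ such that $A'\rel A$
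represents $\cB$.
\end{corollary}

\section{Background: Cauchy--Riemann equations}\label{sec:CR}

In this section the target is $\R^2$. A \style{path} is a pair $(J,H)$ that
also depends smoothly on $s$, is independent of $s$ for $s\le-R$ and for
$s\ge R$, and equals $(i,0)$ outside some open disc $B$. Constant paths are
allowed. A \style{family} is a smooth family of paths, indexed by
$\lambda\in[0,1]$, with common ends, $R$ and $B$.

\subsection{The similarity principle}

We use the following form of \cite[Theorem~2.2]{FHS}; see also
\cite[Appendix~A.6]{HZ}.

\begin{enumerate}
\item[(F1)] Let $w\not\equiv0$ be an $\R^2$-valued solution of
$w_s-Iw_t+Aw=0$ on a connected domain, where $I$ and $A$ are smooth matrix
functions and $I^2=-1$. Then the zeros of $w$ are isolated. If $I$ is
$\omega$-compatible, each zero has negative local degree.
\end{enumerate}

This applies to the difference $w=u-v$ of two solutions of \eqref{eq:CR} for
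the same path. Indeed,
\[
w_s-J(u)w_t=\bigl(J(u)-J(v)\bigr)v_t-(JX_H)(u)+(JX_H)(v),
\]
and the right side has the form $-Aw$ by the fundamental theorem of calculus.

For example, take $B$ large enough to contain $x_\pm$. Then every connecting
orbit from $x_-$ to $x_+$ lies in $B$. To see this, note that a point
$z\notin B$ is a constant solution. For each component $u$, the map $u-z$ has
winding number zero at both ends, so by (F1) it has no zeros.

\subsection{Standard Floer theory}

A connecting orbit is an ordinary Floer cylinder in other coordinates. Write
the permutation matrix of $\sigma$ as $e^\Lambda$ with $\Lambda$
skew-Hermitian. Then $e^{-t\Lambda}u$ is $1$-periodic and solves Floer's
equation in $\CC^n$. The coefficients are $1$-periodic because the product
data are invariant under $\sigma$. The solution stays in a fixed ball, which
embeds symplectically in a flat torus. So the theory for closed aspherical
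manifolds applies \cite{Floer,SZ,Salamon}; a full account is
\cite[Chapters~6--11]{AD}. We need the following facts, in which all ends are
nondegenerate.

\begin{enumerate}
\item[(F2)] \emph{Fredholm theory.} A connecting orbit tends to its ends
exponentially, with all derivatives. The operator $D_u:W^{1,p}\to L^p$,
$p>2$, is Fredholm. It is the direct sum of the operators of the components,
so its index is $\mu(x_-)-\mu(x_+)$. For a constant path, the operator of a
stationary component is invertible. Where $D_u$ is onto, the orbits form a
manifold whose dimension is the index. For a family one linearizes in
$(\lambda,u)$, and the dimension is one higher.

\item[(F3)] \emph{The Sard--Smale criterion.} Perturb $H$ by smooth functions
$h$ that vanish to infinite order outside a bounded open set $O$ and do not
affect the ends. Take them in a separable Banach space whose
$C^\infty$-closure contains $C_c^\infty(O)$. Suppose that for each small
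perturbation, each solution $u$, and each $\eta\ne0$ that is
$L^2(g)$-orthogonal to the range of the linearization, there is an
$h\in C^\infty_c(O)$ with
\begin{equation}\label{eq:test}
\sum_i\int d_zh(\,\cdot\,,u^i)\,\eta^i\ne0 .
\end{equation}
Then for a residual set of small perturbations the linearization is onto at
every solution. This holds for periodic orbits, for connecting orbits and for
families.

\item[(F4)] \emph{Compactness.} Connecting orbits with fixed ends have bounded
energy and uniformly bounded derivatives. Suppose that their slices lie in a
set $\cN$ of braids. Suppose also that each end Hamiltonian $H$ has finitely
many stationary braids in $\cN$, all nondegenerate, and satisfies:
\begin{itemize}
\item[(PS)] every uniformly bounded sequence of smooth $x_\nu\in\cN$ with
$\|\dot x_\nu-X_H(t,x_\nu)\|_{L^2(0,1)}\to0$ has a subsequence that converges
uniformly to a stationary braid in $\cN$.
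\end{itemize}
Then every sequence of these orbits has a subsequence that converges to a
broken orbit with all its breaks in $\cN$. The same holds for families. It
also holds for two paths joined by a constant neck of length $T\to\infty$, if
the Hamiltonian on the neck satisfies the same hypotheses.

\item[(F5)] \emph{Gluing.} Consider a once-broken orbit whose pieces have
surjective linearization and are isolated, modulo translation for
$s$-independent pieces. It is the limit of exactly one end of the adjacent
one-dimensional space of orbits. For two paths joined by a long neck, each
matching pair of index zero orbits with surjective linearization has exactly
one orbit of the joined path near it, again with surjective linearization.
\end{enumerate}

The sources state (F4) when all periodic orbits are nondegenerate, but this
enters only through (PS), as we recall. By (PS), for each $\epsilon>0$ there
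is a $\hbar>0$ such that $\|u_s(s,\cdot)\|_{L^2}\ge\hbar$ for every slice, on
an end or on the neck, that is $\epsilon$-far from the stationary braids in
$\cN$. The energy and derivative bounds then confine the $2\epsilon$-far
slices to a bounded number of unit intervals. Translates centered on these
intervals subconverge to the pieces of the broken orbit. The pieces inherit
the estimate, so their ends lie in $\cN$. Consecutive ends match because, for
small $\epsilon$, the orbits stay near a single stationary braid between the
intervals.

\section{From the disc to the plane}

\subsection{Collisions}

\begin{lemma}\label{lem:collision}
Let the skeleton $y$ be stationary at every point of a path. Then a
connecting orbit $u$ with both ends in $\hN_y$ has all its slices in $\hN_y$.
\end{lemma}

\begin{proof}
Let $v^1,\dots,v^{n+m}$ be the strands of $u$ and $y$. They all solve the same
equation. The discriminant
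\[
W=\prod_{i\ne j}(v^i-v^j)
\]
is symmetric in the strands, so it is a map $\R\times\R/\Z\to\CC$. As
$s\to\pm\infty$ it tends to two loops in $\CC\setminus\{0\}$. These have the
same winding number, since the two ends are joined by a path in $\hB$.

No factor of $W$ vanishes identically, and local degrees add under products.
So by (F1) the zeros of $W$ are finite in number and have negative degree.
The degrees sum to the difference of the two winding numbers, which is zero.
Hence $W$ has no zeros, and $s\mapsto u(s,\cdot)\rel y$ is a path of relative
braids.
\end{proof}

\begin{lemma}\label{lem:PS}
For every planar triple $(y,J,H)$, the set $\hN_y$ satisfies {\rm(PS)}.
\end{lemma}

\begin{proof}
The sequence $x_\nu$ is bounded in $W^{1,2}$. A subsequence with a fixed
permutation therefore converges uniformly to a tuple $x$ of solutions of
$\dot z=X_H(t,z)$. If two strands of $x\cup y$ meet at one time, they coincide
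at all times. After scaling everything into $\D$ and using \eqref{eq:scale},
this contradicts Definition~\ref{def:proper}(ii). So $x\rel y$ is a relative
braid. For large $\nu$ a straight segment of relative braids joins it to
$x_\nu\rel y$, and thus $x\in\hN_y$.
\end{proof}

\subsection{The boundary}

\begin{lemma}\label{lem:escape}
Let $(J,H)$ be independent of $s$, with $H=0$ on $\partial\D$. Then a solution
$u:\R\times\R/k\Z\to\R^2$ of \eqref{eq:CR} with both ends in the open disc
lies in $\D$.
\end{lemma}

\begin{proof}
In polar coordinates put $\alpha=\frac12(r^2-1)\,d\varphi$, so that
$d\alpha=\omega$ away from the origin. The open set $E=\{|u|>1\}$ has compact
closure. Near $\overline E$ the form $\theta=u^*\alpha-H(t,u)\,dt$ is smooth,
and
\[
d\theta=\omega(u_s,u_t-X_H)\,ds\wedge dt=-|u_s|_g^2\,ds\wedge dt .
\]
Both coefficients of $\theta$ vanish on $\partial E$. Extending $\theta|_E$ by
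zero therefore gives a compactly supported Lipschitz form, whose derivative
vanishes almost everywhere off $E$. By Stokes' theorem
$\int_E|u_s|_g^2=0$, so $u_s=0$ on $E$.

Suppose a line $t=\mathrm{const}$ meets $E$. On a maximal interval of the
intersection, $|u|$ is a constant larger than $1$. That interval must then be
the whole line, which is impossible since $E$ is bounded. Hence $E$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $x$ be a generator of the planar extension. The unit circle is invariant
under the flow, so each strand of $x$ lies inside it, on it, or outside it.

Suppose some strand lies outside. Let $\phi_\epsilon:\R^2\to\D$ be the radial
embedding that sends the radius $r$ to
\[
\tfrac12 r\quad(r\le1),\qquad 1-\tfrac12e^{-(r-1)/\epsilon}\quad(r\ge1).
\]
Linear interpolation joins it to the identity through embeddings, so
$\phi_\epsilon(x)\in\cN_{y/2}$ by \eqref{eq:scale}. As $\epsilon\to0$ these
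braids converge uniformly, and the limit has a strand on $\partial\D$. This
contradicts Definition~\ref{def:proper}(i). So $x$ lies in $\D$, and
$x\in\cN_y$. By (i) again, no strand of $x$ lies on the circle.

A planar trajectory lies in $\D$ by Lemma~\ref{lem:escape}. Its slices lie in
$\cN_y$ by Lemma~\ref{lem:collision} and \eqref{eq:scale}. The converse
inclusions are immediate. Finally, the set of generators is compact by
Lemma~\ref{lem:PS}, and nondegenerate generators are isolated.
\end{proof}

\section{Transversality}

\subsection{Generators, paths and families}

Write $\tau$ for the independent variables: $t$ for a stationary braid,
$(s,t)$ for a path, and $(\lambda,s,t)$ for a family. We identify a braid with
its graph in $\R/\Z\times\R^2$.

When $h$ may depend on all of $\tau$, it is easy to satisfy \eqref{eq:test}.
Suppose that at some $\tau_0$ the strands $u^j(\tau_0)$ are distinct, that
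$(\tau_0,u^i(\tau_0))\in O$, and that $v=\eta^i(\tau_0)\ne0$. Put
\begin{equation}\label{eq:bump}
h(\tau,z)=\beta(\tau)\,\chi(z)\,(v\cdot z).
\end{equation}
Here $\chi$ has small support, equals $1$ near $u^i(\tau_0)$ and vanishes near
the other strands, and $\beta\ge0$ is a narrow bump at $\tau_0$. The sum in
\eqref{eq:test} is then $\int\beta\,(v\cdot\eta^i)>0$.

\begin{lemma}\label{lem:paths}
Consider a path between two regular planar triples with the same skeleton
$y$, along which $y$ is stationary. After a small perturbation that keeps
these properties, the linearization is onto at every connecting orbit between
generators. The same holds for a family over $0<\lambda<1$, with the paths at
$\lambda=0,1$ left unchanged.
\end{lemma}

\begin{proof}
Enlarge $B$ to contain all generators and take
$O=(-R,R)\times\bigl((\R/\Z\times B)\setminus y\bigr)$, multiplied by $(0,1)$
for a family. The perturbations keep $y$ stationary. So the strands of a
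connecting orbit lie in $B$, and by Lemma~\ref{lem:collision} they avoid $y$
and each other. A nonzero $\eta$ as in (F3) solves the adjoint equation
$\eta_s+J\eta_t+A\eta=0$. By (F1) it is nonzero at some point with $|s|<R$.
Now use \eqref{eq:bump} and (F3).
\end{proof}

\subsection{Connecting orbits}

\begin{proposition}\label{prop:generic}
For every disc triple $(y,J,H)$ there are regular disc triples $(y,J,H')$
with $H'$ arbitrarily $C^\infty$-close to $H$.
\end{proposition}

\begin{proof}
Extend the triple to the plane and let
$O_1=(\R/\Z\times\operatorname{int}\D)\setminus y$. Generators have distinct
strands and lie in $O_1$. By \eqref{eq:bump} and (F3) we may therefore assume
that they are nondegenerate, and hence finite in number.

Let $Z$ be the union of $y$ and all generators, and now perturb in
$O=O_1\setminus Z$. The generators persist with the same linearization. Small
perturbations create no others: by Lemma~\ref{lem:PS} new generators would
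accumulate at an old one, contrary to the implicit function theorem.

By (F2) it suffices to check \eqref{eq:test} for one nonstationary component
$u:\R\times\R/k\Z\to\D$ of a trajectory and an $\eta\ne0$ orthogonal to the
range of $D_u$. Since $D_uu_s=0$, fact (F1) shows that both $u_s$ and $\eta$
have isolated zeros.

\smallskip
\emph{Step 1: $u_s$ and $\eta$ are linearly independent on some open set
$U$.} We have $D_u(su_s)=u_s$, and $su_s$ decays exponentially. Hence
$\int g(\eta,u_s)=0$. If $u_s$ and $\eta$ were everywhere parallel, then
$g(\eta,u_s)$ would vanish only on a closed discrete set. The complement of
such a set is connected, so $g(\eta,u_s)$ would have constant sign there, a
contradiction.

Moreover $|u|<1$ on $U$. Indeed, where $|u|=1$ the vectors $u_s$ and
$Ju_s=X_H-u_t$ are both tangent to the circle, so $u_s=0$.

\smallskip
\emph{Step 2: for the map $P(s,t)=(t\bmod1,\,u(s,t))$ there is a $p\in U$ with
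$P(p)\in O$ and $P^{-1}(P(p))=\{p\}$.} The map $P$ is an immersion where
$u_s\ne0$. It extends continuously to $[-\infty,\infty]\times\R/k\Z$ and sends
the two ends into $Z$. So $Z'=Z\cup P(\{u_s=0\})$ is compact. Shrink $U$ so
that $P$ embeds it. By (F1) the set $U\cap P^{-1}(Z')$ is countable, and
after shrinking $U$ again it is empty.

Pick $p_0\in U$. The fiber of $P$ through $p_0$ is compact and discrete, say
$\{p_0,\dots,p_l\}$. Choose disjoint closed discs $U_i$ around the $p_i$ that
are embedded by $P$, with $U_0\subset U$. The fiber through any point near
$p_0$ lies in $\bigcup U_i$. It therefore suffices to show that for $i\ge1$
the closed set $U_0\cap P^{-1}(P(U_i))$ has no interior.

Suppose it contains an open disc $Q$. On $Q$ the map
$(P|_{U_i})^{-1}\circ P$ has the form $(s,t)\mapsto(s+c(s,t),\,t+j)$, with $c$
continuous and $j\in\Z/k\Z$ constant. Some level set $\{c=c_0\}$ has an
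accumulation point in $Q$, because either $c$ is constant or an intermediate
level set disconnects $Q$. By (F1),
\[
u(s+c_0,\,t+j)\equiv u(s,t).
\]
Letting $s\to\infty$ gives $j=0$, since the strands of a generator are
distinct. Then $c_0\ne0$, since $U_i$ and $U_0$ are disjoint. So $u$ is
periodic in $s$ and convergent, hence stationary. This is a contradiction.

\smallskip
\emph{Step 3: the perturbation.} Near $P(p)$ the surface $P(U)$ is the regular
zero set of a function $\rho(t,z)$. Its tangent plane is spanned by $(0,u_s)$
and $(1,u_t)$, so by Step 1 we may assume $d_z\rho\,\eta>0$ at $p$. Put
$h=\beta\rho$, where $\beta\ge0$ is a narrow bump at $P(p)$. By Step 2 and
compactness, $P^{-1}(\operatorname{supp}\beta)$ lies in a small neighborhood
of $p$. There $\rho\circ P=0$, and so
$\int d_zh\,\eta=\int\beta\,d_z\rho\,\eta>0$.
\end{proof}

\section{Floer homology in the plane}

\subsection{Continuation}

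\begin{proposition}\label{prop:cont}
For a regular planar triple, $\partial$ is well defined and $\partial^2=0$.
Two regular planar triples with the same skeleton have isomorphic homology.
\end{proposition}

\begin{proof}
We use only paths along which $y$ is stationary. This condition is affine in
$H$. So any two triples with skeleton $y$ are joined by such a path, and any
two such paths with the same ends are joined by a family.

By Lemmas~\ref{lem:collision} and~\ref{lem:PS}, fact (F4) applies with
$\cN=\hN_y$ to all connecting orbits between generators. They therefore break
only at generators. Lemma~\ref{lem:paths} provides transversality. Hence the
zero-dimensional spaces of orbits are finite, and by (F5) the ends of the
one-dimensional spaces correspond bijectively to orbits broken once at a
generator. Floer's argument now applies unchanged, and we recall it.

Counting the ends of the spaces of index two trajectories, modulo translation,
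gives $\partial^2=0$. Choose paths from the first triple to the second and
back, and let $\Phi$ and $\Phi'$ count their index zero orbits. Counting ends
in index one shows that these are chain maps of degree zero.

Join the two paths by a long neck. By (F4) and (F5), the joined path has no
orbits of negative index, and its index zero orbits have surjective
linearization and are counted by $\Phi'\Phi$. The constant path has the same
properties with the identity in place of $\Phi'\Phi$, since its index zero
orbits are stationary. Connect these two paths by a family as in
Lemma~\ref{lem:paths}, and let $K$ count its orbits of index $-1$. The boundary
points and ends of the index zero spaces of the family give
\[
\Phi'\Phi+\mathrm{Id}=\partial K+K\partial .
\]
By symmetry, $\Phi\Phi'$ is also chain homotopic to the identity.
\end{proof}

\subsection{Moving the skeleton}

Let $\psi_t$, $t\in\R/\Z$, be a smooth loop of symplectomorphisms of $\R^2$ or
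of $\D$, with $\partial_t\psi_t=X_G\circ\psi_t$. Put
\[
H^\psi(t,z)=G(t,z)+H(t,\psi_t^{-1}(z)),\qquad
J^\psi(t,\cdot)=(\psi_t)_*J(t,\cdot).
\]

\begin{lemma}\label{lem:loop}
Applying $\psi_t$ to all strands gives a bijection from the stationary braids
and connecting orbits of $(J,H)$ to those of $(J^\psi,H^\psi)$. It preserves
nondegeneracy and surjectivity of $D_u$. It raises the index of a
$k$-periodic component $a$ by twice the degree of the loop $d\psi_t(a(t))$,
$t\in\R/k\Z$, in $\mathrm{Sp}(2)$.
\end{lemma}

\begin{proof}
For $v=\psi_t(u)$ the chain rule gives
\[
v_s-J^\psi(v_t-X_{H^\psi})=d\psi_t\bigl(u_s-J(u_t-X_H)\bigr).
\]
This proves the first two claims. The linearized flow $\Psi(t)$ along $a$
becomes $d\psi_t(a(t))\,\Psi(t)\,d\psi_0(a(0))^{-1}$. The last claim follows
from the conjugation and loop properties of the Conley--Zehnder index
\cite[\S2.4]{Salamon}.
\end{proof}

Given distinct points $y^1,\dots,y^m$ and vectors $v^1,\dots,v^m$, put
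\[
F[y,v](z)=\sum_l\chi(z-y^l)\,\omega(z-y^l,v^l),
\]
where the cut-off $\chi$ equals $1$ near $0$ and has small support. The
Hamiltonian vector field of $F[y,v]$ equals $v^l$ at $y^l$. The function does
not depend on the labeling of the points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) A smooth skeleton $y$ in the open disc is stationary for
$H=F[y(t),\dot y(t)]\in\cH$. (A footnote in \cite[\S8.3]{BGVW} suggests such a
cut-off construction.) The rest is Proposition~\ref{prop:generic}.

(b) Combine Propositions~\ref{prop:plane} and~\ref{prop:cont}.

(c) Let $(y_0,J_0,H_0)$ and $(y_1,J_1,H_1)$ be regular disc triples. By
Proposition~\ref{prop:plane} we may replace them by planar extensions. Choose
a smooth isotopy $y_\lambda$ of braids in $\R^2$ from $y_0$ to $y_1$. For each
fixed $t$, let $\lambda\mapsto\psi_{\lambda,t}$ be the flow, starting at the
identity, of the Hamiltonian
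$F[y_\lambda(t),\partial_\lambda y_\lambda(t)]$. These maps are $1$-periodic in
$t$ and supported in a fixed disc, and they satisfy
$\psi_{\lambda,t}(y_0(t))=y_\lambda(t)$.

Put $\psi_t=\psi_{1,t}$. A compactly supported symplectic vector field on
$\R^2$ has a compactly supported Hamiltonian. So $\psi$ is a loop as in
Lemma~\ref{lem:loop}, and $(y_1,J_0^\psi,H_0^\psi)$ is a planar triple.

The parameter $\lambda$ contracts $\psi$ to the identity. Hence $\psi$
preserves $\hB$ and maps $\hN_{y_0}$ onto $\hN_{y_1}$, and all the degrees in
Lemma~\ref{lem:loop} are zero. The new triple is therefore regular, and its
graded complex is isomorphic to that of $(y_0,J_0,H_0)$. With
Proposition~\ref{prop:cont} we conclude that
\[
\HF_*(y_0,J_0,H_0)\cong\HF_*(y_1,J_0^\psi,H_0^\psi)\cong\HF_*(y_1,J_1,H_1).
\qedhere
\]
\end{proof}

\section{Twists and forcing}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
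Apply Lemma~\ref{lem:loop} in the disc to $\psi_t(z)=e^{2\pi it}z$, for which
$G=\pi(|z|^2-1)\in\cH$. It takes a regular disc triple for $\cB$ to one for
$\cB\cdot\Delta^2$. The index of a $k$-periodic component rises by $2k$, and
the periods add up to $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:force}]
Every symplectomorphism of $\D$ is the time-one map of some $H\in\cH$
\cite[Lemma~1(b)]{Boyland}. After composing the isotopy with full rotations,
the set $A$ traces out a skeleton $y$ for $\cB$. Choose regular disc triples
$(y,J,H_\nu)$ with $H_\nu\to H$. Each has a generator $x_\nu$, because
$\HB_*(\cB)\ne0$. By Lemma~\ref{lem:PS} and \eqref{eq:scale}, a subsequence
converges to a braid $x\in\cN_y$ that is stationary for $H$. Take $A'=x(0)$.
\end{proof}

\section{Remarks}

\subsection{Why leave the disc?}

For the $s$-independent equation, a solution in $\D$ that touches
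$\partial\D$ lies in $\partial\D$ \cite[\S5.2]{BGVW}. This fails for paths.
Take $J=i$ and $H=\frac12a(s)(|z|^2-1)$, where $a$ decreases from $1$ to $-1$
and $a(0)=0$. Then $u(s,t)=\exp\int_0^sa$ solves \eqref{eq:CR}, lies in $\D$,
tends to $0$ at both ends, and touches $\partial\D$ at $s=0$. So continuation
inside the disc needs an additional argument at the boundary.
Proposition~\ref{prop:cont} lets continuation orbits cross the circle, and
Lemma~\ref{lem:escape} is needed only for the two complexes being compared.

\subsection{The role of properness}

The two conditions in Definition~\ref{def:proper} have separate tasks.
Condition (ii) gives (PS). Condition (i) shows that the extension to the plane
creates no generators. Both are applied only to solutions of the ordinary
differential equation.

\appendix

\section{Background: the two gradings agree}\label{app:index}

In \cite{BGVW} a stationary braid is graded by the Maslov index \cite{RS} of
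the graph of $\operatorname{diag}(\Psi_1(t),\dots,\Psi_n(t))$, $0\le t\le1$,
relative to the graph of $\sigma$. Here $\Psi_i$ is the linearized flow along
$x^i$. We check that this index equals $\mu(x)$.

Both indices add over components, so let $\sigma=(1\,2\,\cdots\,k)$. Deform
the path, with fixed endpoints, so that the blocks move one after another.
While the $j$-th block moves, put
\[
\Psi=\Psi_j(t)\,\Psi_{j-1}(1)\cdots\Psi_1(1).
\]
This is the linearized flow along $x^1$ at time $j-1+t$. The map
$\xi\mapsto\xi^1$ identifies the intersection of the two graphs with
$\ker(\Psi-\mathrm{Id})$. The crossing form is
\[
\omega(\Psi_j\xi^j,\dot\Psi_j\xi^j)=\omega(\Psi\xi^1,\dot\Psi\xi^1),
\]
which is the crossing form that defines the Conley--Zehnder index of $x^1$ on
$[0,k]$. After perturbing each $\Psi_j$ with fixed endpoints so that all
crossings are regular, the two indices agree term by term.

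\end{document}
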